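# The limits of bliss: when resolution and relevance bracket the optimal discretisation, and how to locate it exactly

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resolution–relevance (Res–Rel) framework selects a discretisation of a dataset from its occupancy statistics. Mele, Campos Moreno and Potestio found numerically that, in dimension $N\ge2$, the discretisation minimising the Kullback–Leibler (KL) divergence from the true distribution typically lies between the maximum-relevance point and the $-1$ slope point. Here we treat the problem rigorously for histograms of $P$ independent points as $P\to\infty$. We determine the KL optimum, constant included, and prove that an unsupervised rule attains it in every dimension. We show that $N=2$ is the critical dimension for maximum relevance, and prove the Res–Rel bracketing for smooth densities in $N=3$ and for densities of moderate contrast in every $N\ge3$. For standard Gaussian data the bracketing holds if and only if $N=3$. For $N\ge4$ the KL optimum lies asymptotically on the tangent of slope $-1$, but its number of states exceeds that of the tangency point by a diverging factor.

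## I. Introduction

Any discrete representation of continuous data trades detail against sampling noise. The Res–Rel framework [2–5] addresses this trade-off without reference to the generating distribution, and singles out two levels of detail: the maximum of the relevance and the point of slope $-1$ on the resolution–relevance curve.

Mele *et al.* [1] compared these levels with the one that minimises a KL divergence from the ground truth. In their tests the KL optimum falls between the two when $N\ge2$, and is close to the $-1$ slope point when $N$ is large. That evidence is numerical. It leaves open why the threshold is two, whether the agreement survives as the sample grows, and whether the interval can be narrowed to a point.

Existing theory mainly concerns samples that maximise relevance over all frequency profiles [3,4]. It also identifies the entropy of the energy as the counterpart of relevance for a probabilistic model [5]. Lakhal *et al.* [6] remarked that the most relevant histogram need not be the closest to the true density. In statistics, the optimal histogram under squared error is classical [7], and Rudemo's cross-validation [8] attains it [9]. The ordinary KL loss of histograms was studied by Hall [10], but it is a different functional from the in-sample divergence of Ref. [1]. To our knowledge, the two Res–Rel optima have not been compared analytically with that divergence.

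Here we answer the three questions for histograms. We also give a selection rule with a guarantee for arbitrary clusterings. All proofs are in Sec. V.

## II. Methods

Let $x_1,\dots,x_P$ be independent draws from a density $p$ on $\Omega$, which is $\mathbb R^N$, the positive orthant or the unit cube. For a partition of the data, let $k_j$ be the occupancy of state $j$, $m_k$ the number of states with occupancy $k$, and $k(x_i)$ the occupancy of the state containing $x_i$. As in Ref. [1],

$$H_{\rm res}=-\sum_j\frac{k_j}{P}\log\frac{k_j}{P},\qquad H_{\rm rel}=-\sum_k\frac{km_k}{P}\log\frac{km_k}{P},$$

and the divergence compares two distributions normalised over the data points:

$$D=\sum_i w_i\log\frac{w_i}{q_i},\qquad w_i=\frac{p(x_i)}{\sum_l p(x_l)},\qquad q_i=\frac{k(x_i)}{\sum_j k_j^2}.$$

*Methodology —* We tile $\Omega$ with cubes of side $h=1/b$, where $b$ is a positive integer. When $\Omega=\mathbb R^N$, the origin is a cell centre. A grid has $n=b^N$ cells per unit volume, and we put $\lambda=P/n$. We scan all grids with $n\le P\log P$, at which point almost every datum is alone in its cell. Four grids are compared:

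- $n_{\rm KL}$ minimises $D$.
- $n_{\rm MR}$ maximises $H_{\rm rel}$.
- $n_{\rm IT}$ maximises $S=H_{\rm res}+H_{\rm rel}-\log P$. This is the point where a line of slope $-1$ supports the curve [4].
- $n_{\rm C}$ maximises $n\sum_k k(k-2)m_k$. Up to a factor $1+1/P$ multiplying $k^2$, this is Rudemo's rule [8].

The *optimality region* is the interval with endpoints $n_{\rm MR}$ and $n_{\rm IT}$. We use two assumptions.

**(A1)** $p$ is non-constant and $C^1$ up to the boundary of $\Omega$, and $p+|\nabla p|\le Ce^{-c|x|}$.

**(A2)** The energy $-\log p(X)$, with $X\sim p$, has finite differential entropy $s$.

Both hold for Gaussians of any non-singular covariance and for products of exponential laws or of Beta laws with parameters at least 2. Gaussian mixtures satisfy (A1), which is all that Theorem 1 needs.

Throughout, $p$ and $N$ are fixed, $P\to\infty$, and statements hold with probability tending to one. The symbols $c,C$ denote positive constants independent of $P$ and $n$. We write $a\ll b$ for $a/b\to0$ and $a\asymp b$ for $c\le a/b\le C$.

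## III. Results

### A. The Kullback–Leibler optimum

Define

$$I=\int|\nabla p|^2,\qquad R(n)=\frac{I}{12}\,n^{-2/N}+\frac nP,\qquad n_*=\Big(\frac{IP}{6N}\Big)^{N/(N+2)}.$$

The function $R$ is the classical asymptotic squared error of a histogram [7], and $n_*$ is its minimiser.

**Theorem 1.** *Assume (A1), and let $\varepsilon=1/(4N+8)$. Uniformly for $P^\varepsilon\le n\le P/\sqrt{\log P}$,*

$$D(n)=(1+o(1))\,\frac{R(n)}{2\int p^2},$$

*while $D(n)\ge cP^{-1/(N+2)}$ on all other grids. Moreover,*

$$\frac{n_{\rm KL}}{n_*}\to1,\qquad \frac{n_{\rm C}}{n_{\rm KL}}\to1,\qquad\frac{D(n_{\rm C})}{D(n_{\rm KL})}\to1 .$$

The divergence of Ref. [1] is therefore asymptotically a squared error, and its minimiser can be found without knowing $p$. Theorem 1 also shows that any grid with $n/n_{\rm KL}\to0$ or $\infty$ has $D(n)/D(n_{\rm KL})\to\infty$.

The grid $n_{\rm C}$ can serve as a reference for other representations.

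**Corollary.** *Assume (A1), and let $\hat w$ be the vector $q$ of the grid $n_{\rm C}$. Take any family of partitions $\Pi$ of the data, for example the levels of a UPGMA dendrogram. If $\hat\Pi$ minimises $\sum_i\hat w_i\log(\hat w_i/q_i^\Pi)$ over the family, then*

$$D(\hat\Pi)-\min_\Pi D(\Pi)\le CP^{-1/(N+2)}\log P.$$

### B. Maximum relevance

Relevance is limited both by the number of cells and by the number of available occupancy values. These limits cross at $n\asymp\sqrt P$, which is the order of $n_{\rm KL}$ only when $N=2$.

**Theorem 2.** *Assume (A1) and (A2). Then $n_{\rm MR}\asymp\sqrt P$ for $N\le2$, and $n_{\rm MR}\le CP^{3/4-1/(2N)}$ for $N\ge3$. Consequently,*

$$\frac{n_{\rm KL}}{n_{\rm MR}}\ \begin{cases}\asymp P^{-1/6},&N=1,\\ \asymp1,&N=2,\\ \ge cP^{(N-2)^2/[4N(N+2)]},&N\ge3.\end{cases}$$

This matches the three regimes seen in Ref. [1]: maximum relevance is too fine in one dimension, comparable to the KL optimum in two, and too coarse above two.

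### C. The $-1$ slope point

Let $U=p(X)$ and, given $X$, let $K-1$ be Poisson with mean $\lambda U$. On a fine grid, $K$ is the occupancy seen by a typical data point. With $H$ the Shannon entropy, define

$$F(\lambda)=H(K)-\mathbb E\log K .$$

**Theorem 3.** *Assume (A1) and (A2). Then $F(\lambda)\to s$ as $\lambda\to\infty$. If $\sup F>s$, then $n_{\rm IT}\asymp P$ and $D(n_{\rm IT})\ge c$, and for $N\ge3$*

$$n_{\rm MR}\ll n_{\rm KL}\ll n_{\rm IT}.$$

*The condition $\sup F>s$ holds in each of the following cases:*

*(i) $N\le3$, and $p$ is $C^2$ near an interior global maximum;*

*(ii) $N$ is arbitrary, and $p_{\max}/p_{\min}<e^{2\pi}\approx535$.*

In these cases the bracketing is thus a theorem for $N\ge3$. The bracket widens without bound, however, and neither endpoint approaches the optimum.

### D. Gaussian data

For independent Gaussian coordinates, the baseline of Ref. [1], every dimension can be settled.

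**Theorem 4.** *Let $p$ be the standard Gaussian density. The optima are ordered as follows.*

| $N$ | Ordering | $n_{\rm KL}$ in the optimality region |
|---|---|---|
| $1$ | $n_{\rm KL}\ll n_{\rm MR}\ll n_{\rm IT}$ | no |
| $2$ | $n_{\rm KL}\le(1-c)\,n_{\rm MR}$ and $n_{\rm KL}\asymp n_{\rm MR}\ll n_{\rm IT}$ | no |
| $3$ | $n_{\rm MR}\ll n_{\rm KL}\ll n_{\rm IT}$ | yes |
| $\ge4$ | $n_{\rm MR}\ll n_{\rm KL}$ and $n_{\rm IT}\ll n_{\rm KL}$ | no |

*The gap $\max_nS(n)-S(n_{\rm KL})$ tends to zero if and only if $N\ge4$. In that case, for any $\eta>0$,*

$$H_{\rm res}+H_{\rm rel}=\log P+s+o(1)\qquad\text{whenever}\quad P^{N/(N+4)+\eta}\le n\ll P. \tag{1}$$

Equation (1) describes a straight segment of slope $-1$ that spans a diverging range of $n$ and contains $n_{\rm KL}$. From four dimensions on, the KL optimum therefore does lie on the tangent of slope $-1$ in the limit. The whole segment lies on it too, so the slope cannot single out the optimum.

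## IV. Discussion

For histograms, these results replace an empirical interval with an asymptotically exact location. The rule $n_{\rm C}$ needs only the occupancies and the cell volume. For standard Gaussian data its divergence is asymptotically strictly smaller than that of both Res–Rel optima in every dimension. The ratio diverges in all cases except maximum relevance at $N=2$.

The rule itself, and its optimality for squared error, are due to Rudemo and Stone [8,9]. The new results are its optimality for the divergence of Ref. [1], the Corollary, and Theorems 2–4.

Our limit is $P\to\infty$ at fixed $N$, with independent samples. The theorems therefore do not contradict the finite-sample measurements of Ref. [1], and they give no practical estimate of the sample size at which the limiting order sets in. Theorems 2–4 concern regular grids and the supporting-line definition of $n_{\rm IT}$. A numerical estimate of the local slope could select another point of the segment (1). Among the results, only the Corollary covers agglomerative clustering. The behaviour of the Res–Rel optima for UPGMA at fixed $P$ and large $N$ remains open.

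## V. Supporting information

### S1. Preliminaries

Let $p_h$ be the cell average of $p$, $p_j$ its value on cell $j$, and $\mu_j=\lambda p_j$. Put $\Lambda=\lambda p_{\max}$. Let $M_\mu$ be a Poisson variable of mean $\mu$, with mass function $\mathrm{Po}(\cdot\,;\mu)$. Define

$$\varphi(u,v)=u\log\frac uv-u+v,\qquad\psi(\mu)=\mathbb E\log\frac{1+M_\mu}{\mu}.$$

Then $0\le\varphi(u,v)\le(u-v)^2/v$. Jensen's inequality gives $0\le\psi(\mu)\le\log(1+1/\mu)$. Also $\mu\psi(\mu)=\mathbb E\varphi(M_\mu,\mu)\to1/2$ as $\mu\to\infty$.

We take expectations with a Poisson($P$) sample size, keeping $P$ as the normalisation in all formulas. The $k_j$ are then independent Poisson($\mu_j$) variables. The size equals $P$ with probability at least $1/(e\sqrt P)$. Hence bounds that fail with probability $O(P^{-3})$ on each grid hold, in the original model, on all grids at once with probability tending to one.

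We use Rosenthal's inequality [11]: for independent centred $Y_j$ and $r\ge2$,

$$\Big\|\sum Y_j\Big\|_r\le C_r\Big[\Big(\sum\|Y_j\|_2^2\Big)^{1/2}+\Big(\sum\|Y_j\|_r^r\Big)^{1/r}\Big]\le2C_r\Big(\sum\|Y_j\|_r^2\Big)^{1/2}.$$

### S2. Proof of Theorem 1 and the Corollary

Set

$$A=\frac1P\sum_ip(x_i),\qquad B=\frac1{P\lambda}\sum_jk_j^2,\qquad G=\frac1P\sum_i\varphi\Big(p(x_i),\frac{k(x_i)}\lambda\Big).$$

Expanding the logarithms gives the identity

$$AD=G-\varphi(A,B).\tag{2}$$

Let $e_j=e^{-c|y_j|}$, where $y_j$ is the centre of cell $j$. By (A1), $p_j\le Ce_j$, and the oscillation of $p$ on the cell is $o_j\le Che_j$. For each fixed $a>0$, $h^N\sum_je_j^a\le C$.

*Mean of $G$.* A data point at $x$ sees the occupancy $1+M_{\lambda p_h(x)}$, so

$$\mathbb EG=\int p\,\varphi(p,p_h)+\frac1\lambda-\int p^2\,\psi(\lambda p_h).$$

The cell average of $p\,\varphi(p,p_h)$ is at most $o_j^2$. Divided by $h^2$, it tends to $|\nabla p|^2/24$ at each interior point; where $p=0$ both vanish in the limit. By dominated convergence, the first integral is $(1+o(1))Ih^2/24$. In the same way,

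$$\beta:=\int(p-p_h)^2=(1+o(1))\,Ih^2/12.$$

In the last integral, replace $p^2$ by its cell average $(p^2)_h$. Since $(p^2)_h/p_h\le Ce_j$ and $\mu\psi(\mu)\le1$, dominated convergence gives $\lambda\int p^2\psi(\lambda p_h)\to1/2$. Thus $\mathbb EG=(1+o(1))R/2$ as $h\to0$ and $\lambda\to\infty$.

*Fluctuations.* The contribution of cell $j$ to $G$ satisfies

$$0\le G_j\le2h^N\big[o_j^2+(k_j-\mu_j)^2/\lambda^2\big].$$

For $\lambda\ge1$ we have $\|(k_j-\mu_j)^2\|_r\le C_r(\mu_j+\mu_j^{1/r})\le C_r\lambda e_j^{1/r}$. Rosenthal's inequality then gives $\|G-\mathbb EG\|_r\le C_rn^{-1/2}R$.

Next put

$$Q=\frac1{P\lambda}\sum_j(k_j-\mu_j)^2,\qquad Z=\frac1P\sum_i(p-p_h)(x_i),$$

whose means are $1/\lambda$ and $\beta$. The same argument gives $\|Q-1/\lambda\|_r\le C_rn^{-1/2}/\lambda$ for $\lambda\ge1$. For $\lambda<1$, each $(k_j-\mu_j)^2-\mu_j$ has $r$-th absolute moment at most $C_r\mu_j$, so the bound becomes $C_rP^{-1/2}/\lambda$. Finally, $Z$ and $A$ are Poisson sums of bounded terms, so

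$$\|Z-\beta\|_r\le C_rhP^{-1/2}\le C_rn^{-1/2}R,\qquad\Big\|A-\int p^2\Big\|_r\le C_rP^{-1/2}.$$

Fix $0<\eta<\varepsilon/2$. By Markov's inequality with large $r$, all these deviations are at most $P^\eta$ times the stated bounds, on all grids at once.

Expanding the square in $Q$ gives

$$B=Q+2A-2Z+\beta-\int p^2.\tag{3}$$

In the main range $P^\varepsilon\le n\le P/\sqrt{\log P}$, it follows that $B-A=O(R+P^{\eta-1/2})$. There $R\to0$ and $R\ge cP^{-2/3}$, so $\varphi(A,B)=o(R)$. Equation (2) now gives the stated expansion of $D$.

*Other grids.* Suppose that two sets of $fP$ data points all share one occupancy, and that the values of $p$ on the two sets are separated by $d$. Pairing the points gives $\|w-q\|_1\ge fd/A$. Pinsker's inequality then gives $D\ge c(fd)^2$.

Fix a small cube on which $p$ and one partial derivative are bounded away from zero. If $n<P^\varepsilon$, some cell contains two sub-cubes of it, of side $ch$, on which the values of $p$ are separated by $ch$. Chernoff's bound gives $f\ge ch^N$, so $D\ge ch^{2N+2}\ge cP^{-4\varepsilon}$.

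If $\lambda<\sqrt{\log P}$, take instead the singletons in two fixed sub-cubes with separated values of $p$. Then $d\ge c$ and $f\ge ce^{-C\lambda}$, so

$$D\ge ce^{-C\lambda}.\tag{4}$$

Both bounds are at least $cP^{-1/(N+2)}$, whereas $R(n_*)\asymp P^{-2/(N+2)}$. Hence $n_{\rm KL}/n_*\to1$.

*The rule $n_{\rm C}$.* It maximises $B-2/\lambda$. By (3),

$$B-\frac2\lambda=\Big[2A-\int p^2\Big]-\Big(\beta+\frac1\lambda\Big)+\Big(Q-\frac1\lambda\Big)-2(Z-\beta).$$

The square bracket does not depend on the grid. We have $\beta\ge ch^2$ on every grid, since $\beta>0$ and $\beta/h^2\to I/12$. The fluctuation bounds therefore make the last two terms $o(\beta+1/\lambda)$, uniformly over all grids. Thus $n_{\rm C}/n_*\to1$, and $D(n_{\rm C})/D(n_{\rm KL})\to1$ follows. ∎

For the Corollary, the definition of $\hat\Pi$ gives $\sum_i\hat w_i\log(q_i^\Pi/q_i^{\hat\Pi})\le0$. Since $w$ and $\hat w$ both sum to one, Pinsker's inequality gives

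$$D(\hat\Pi)-D(\Pi)\le\sum_i(w_i-\hat w_i)\log\frac{k^\Pi(x_i)}{k^{\hat\Pi}(x_i)}\le\sqrt{2D(n_{\rm C})}\,\log P .\qquad∎$$

### S3. Self-averaging and proof of Theorem 2

Define $\bar K$ like $K$, with $p_h(X)$ in place of $U$. Let $\bar\pi$ and $\pi$ be the laws of $\bar K$ and $K$. Put $\bar F=H(\bar K)-\mathbb E\log\bar K$ and $\theta_k=\mathbb Em_k=P\bar\pi_k/k$.

**Lemma 1.** *On all grids,*

$$H_{\rm res}=\log P-\mathbb E\log\bar K+O(\xi),\qquad H_{\rm rel}=H(\bar K)-\Delta+O(\xi),$$

*where $\xi=n^{-1/2}\log^{3/2}P+P^{-2/5}$ and*

$$0\le\Delta:=\sum_k\frac kP\,\mathbb E\varphi(m_k,\theta_k)\le\frac{C(\lambda+\log P)^2}P .$$

*In particular, $S=\bar F-\Delta+O(\xi)$.*

*Proof.* The leading terms are the exact expectations. Each $m_k$ is a sum of independent Bernoulli variables, so $\mathbb Em_k^2\le\theta_k+\theta_k^2$. Jensen's inequality gives

$$\mathbb E\varphi(m_k,\theta_k)\le\theta_k\log(1+1/\theta_k)\le\min(1,\sqrt{\theta_k}).$$

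Chernoff's bound gives $\bar\pi_k\le e^{2\Lambda+1-k}$. The terms with $k>2\Lambda+2\log P$ therefore contribute $o(1/P)$, and the others give the bound on $\Delta$.

For concentration, take $C$ large. Outside an event of probability $P^{-10}$, all cells beyond radius $C\log P$ are empty, and the rest have $k_j\le\kappa_j:=C(\mu_j+\log P)$. Truncating the counts accordingly changes the expectations negligibly. Changing one truncated count changes either entropy by at most $C\kappa_jP^{-1}\log P$. Since

$$\sum_j\kappa_j^2\le C\big(P^2/n+n\log^{N+2}P\big),$$

McDiarmid's bounded-differences inequality [12] gives deviations $O(\xi)$ with the required probability. ∎

*Upper bounds on relevance.* At most $Cn\log^NP$ cells are occupied, so

$$H_{\rm rel}\le H_{\rm res}\le(1/5+o(1))\log P\qquad\text{for }n<P^{1/5}.\tag{5}$$

For $n\ge P^{1/5}$ we have $\xi\to0$. Since $\psi\ge0$, Lemma 1 gives $H_{\rm res}\le\log n-\int p_h\log p_h+o(1)\le\log n+C$. Also $H(\bar K)\le1+\log\mathbb E\bar K$. Hence

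$$H_{\rm rel}\le\min\{\log n,\ \log(1+\lambda)\}+C.\tag{6}$$

*Lower bound.* Let $\lambda\ge1$, and write $\mathcal H$ for differential entropy and MI for mutual information. Data processing gives $H(\bar K)\ge H(\bar K|X)+\mathrm{MI}(\bar K;U)$.

Poisson probabilities are at most $\mu^{-1/2}$, so $H(\bar K|X)\ge\frac12\log\lambda-C$. Next, $\mathbb E(U-\bar K/\lambda)^2\le C(h^2+1/\lambda)$. The Gaussian maximum-entropy bound then gives

$$\mathrm{MI}(\bar K;U)\ge\mathcal H(U)-\tfrac12\log(h^2+1/\lambda)-C,$$

where $\mathcal H(U)=s+\mathbb E\log U$ is finite. Therefore

$$H(\bar K)\ge\log\lambda-\tfrac12\log(1+\lambda h^2)-C .$$

Choose a grid with $n\asymp\sqrt P$, so that $\Delta\le C$. Its relevance is at least $\frac12\log P-C$ if $N\le2$, and at least $(\frac14+\frac1{2N})\log P-C$ if $N\ge3$. Comparison with (5) and (6) gives the bounds on $n_{\rm MR}$. Theorem 1 gives the ratios. ∎

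### S4. Proof of Theorem 3

By (5), $S\to-\infty$ for $n<P^{1/5}$. On the remaining grids $h\to0$ and $S\le\bar F+o(1)$. Passing to subsequences leaves two cases.

*Case $\lambda\to\lambda_0<\infty$.* Here $\bar\pi$ converges pointwise, with uniformly exponential tails, and $\Delta\to0$. Thus $S\to F(\lambda_0)$, where $F(0)=0$. For small $\lambda>0$ we have $F(\lambda)>0$, because $H(K)\ge c\lambda\log(1/\lambda)$ and $\mathbb E\log K\le C\lambda$.

*Case $\lambda\to\infty$.* Let $\nu$ be independent and uniform on $(0,1)$, and put $Y=\log[(\bar K+\nu)/\lambda]$. Then

$$\mathcal H(Y)=H(\bar K)-\mathbb E\log(\bar K+\nu)=\bar F+o(1),$$

and $Y\to\log U$ in law. Moreover $\mathbb Ee^Y\le C$ and $\mathbb Ee^{-Y/2}\le\int p_h^{1/2}\le C$, so $\mathbb E|Y|$ converges to $\mathbb E|\log U|$. Lower semicontinuity of relative entropy with respect to the density $e^{-|y|}/2$ gives

$$\limsup\bar F\le s.\tag{7}$$

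The same argument gives $\limsup_{\lambda\to\infty}F\le s$.

If $\sup F>s$, then $\sup F>\max(s,0)$. Every limit point of $P/n_{\rm IT}$ therefore lies in $(0,\infty)$, so $n_{\rm IT}\asymp P$. Equation (4) and Theorems 1 and 2 give the remaining consequences.

It remains to compare $F$ with $s$. Let $\mu=\lambda U$, with density $g$. Since $\mathcal H(\mu)=s+\mathbb E\log\mu$,

$$F(\lambda)-s=W-\mathbb E\psi(\mu),\qquad W=H(K)-\mathcal H(\mu).\tag{8}$$

The quantity $W$ is the relative entropy of the joint law $g(\mu)\mathrm{Po}(k-1;\mu)$ with respect to the *reversed law* $\pi_k\mathrm{Po}(k-1;\mu)$. Under the reversed law, $\mu$ given $K=k$ is Gamma($k$). In particular $W\ge0$. Also

$$\mathbb E\psi(\mu)\le C\lambda^{-7/8}\int p^{1/8}\le C\lambda^{-7/8}.$$

Together with the upper limit above, this proves $F(\lambda)\to s$.

*Case (i).* Under the true law $\mu\le\Lambda$, and the $C^2$ maximum gives $\Pr(\mu\ge\Lambda-\sqrt\Lambda)\ge c\lambda^{-N/4}$. On this event, $K\ge\Lambda$ with probability at least $c$. A Gamma($K$) variable then exceeds $\Lambda$ with probability at least $c$. So the reversed law gives mass at least $c\lambda^{-N/4}$ to $\{\mu>\Lambda\}$, an event of true probability zero. Hence $W\ge c\lambda^{-N/4}$, and (8) is positive for large $\lambda$ when $N\le3$.

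*Case (ii).* Here $\Omega$ is the unit cube, so $\mathbb E(1/U)=1$ and $\lambda\mathbb E\psi(\mu)\to1/2$. Choose $\omega>1$ with $\omega\log(p_{\max}/p_{\min})<2\pi$, and let $y_0$ be the midpoint of the range of $\log p$. The function

$$v(y)=\omega\tan[\omega(y-y_0)/2]$$

is smooth on that range and satisfies $v'-v^2/2=\omega^2/2$.

Take a smooth, compactly supported $t$ with $t(u)=v(\log u)/u$ near $[p_{\min},p_{\max}]$. Put

$$T=K\log(1+a_K)-a_K\mu,\qquad a_k=t(k/\lambda)/\lambda.$$

Under the reversed law $\mathbb Ee^T=1$. The Gibbs variational inequality therefore gives $W\ge\mathbb ET$, with the mean taken under the true law. We expand the logarithm, expand $t$ about $U$, and use $\mathbb E[K-\mu|X]=1$ and $\mathrm{Var}(K|X)=\mu$. This yields

$$\lambda\,\mathbb ET\to\mathbb E\Big[t(U)+Ut'(U)-\tfrac12Ut(U)^2\Big]=\mathbb E\,\frac{(v'-v^2/2)(\log U)}{U}=\frac{\omega^2}2 .$$

Thus $\liminf\lambda(F-s)\ge(\omega^2-1)/2>0$. ∎

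### S5. Two lemmas for the standard Gaussian

Here $U=p_{\max}e^{-\Gamma}$, where $\Gamma=|X|^2/2$ has the Gamma($N/2$) law. Differentiating entropy along thinning, as we do first, is a standard device [13].

**Lemma 2.** *If $N\ge4$, then $F$ is strictly increasing, and $\lambda F'(\lambda)\ge c\lambda^{-1}\log^2\lambda$ for large $\lambda$.*

*Proof.* We have $\lambda\partial_\lambda\pi_k=(k-1)\pi_k-k\pi_{k+1}$. Termwise differentiation, justified by the Poisson tails, and summation by parts give

$$\lambda F'(\lambda)=\mathcal J(\pi):=\sum_{k\ge1}k\pi_{k+1}\log\frac{k\pi_k}{(k+1)\pi_{k+1}} .$$

By the log-sum inequality, $\mathcal J$ is concave in $\pi$.

Since $N\ge4$, we can write $e^{-\Gamma}=\nu_1\nu_2e^{-\Gamma'}$ with independent factors. Here $\nu_1,\nu_2$ are uniform on $(0,1)$ and $\Gamma'$ is Gamma($N/2-2$), with $\Gamma'=0$ for $N=4$. Thinning an integer $m$ with a uniform retention probability gives the uniform law on $\{0,\dots,m\}$. Applying this twice shows that $\pi$ is a mixture of the laws

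$$\pi^{(r)}_k=\frac{\sigma_k}r,\qquad\sigma_k=\sum_{j=k}^r\frac1j\qquad(1\le k\le r),$$

where $r-1$ is Poisson with mean $\Lambda e^{-\Gamma'}$. Hence $\lambda F'\ge\mathbb E\mathcal J(\pi^{(r)})$.

Put $z_k=(k+1)\sigma_{k+1}/(k\sigma_k)$, with $\sigma_{r+1}=0$. Write $-\log z=(1-z)+(z-1-\log z)$, and use $\sigma_{k+1}=\sigma_k-1/k$ and $\sum_k\sigma_k=r$. This gives

$$r\mathcal J(\pi^{(r)})=\Big[2\sigma_1-\sum_{k=1}^r\frac{k+1}{k^2\sigma_k}\Big]+\sum_{k<r}k\sigma_{k+1}(z_k-1-\log z_k).\tag{9}$$

The inequality between arithmetic and harmonic means gives

$$\frac1{k\sigma_k}\le\frac{r+k}{2k(r+1-k)}=\frac1{2(r+1)}\Big[\frac rk+\frac{2r+1}{r+1-k}\Big].$$

Multiply by $1+1/k$ and sum over $k$. With $\zeta=\sum_{j\le r}j^{-2}$, the bracket in (9) is at least

$$\frac{(r^2+1)\sigma_1-r(r+1)\zeta}{2(r+1)^2}.$$

This vanishes for $r=1,2$. It is positive for $r\ge3$, because then $\sigma_1/\zeta>6/5\ge r(r+1)/(r^2+1)$. The last sum in (9) has non-negative terms, so $F'>0$.

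For large $r$ and $k\le\sqrt r$, we have $\sigma_k\ge\frac12\log r\ge4$, and so $1/(2k)\le z_k-1\le1$. On $[1,2]$, $z-1-\log z\ge(z-1)^2/4$. The last sum in (9) is therefore at least

$$\sum_{k\le\sqrt r}\frac{\sigma_{k+1}}{16k}\ge c\log^2r.$$

For large $\lambda$, we have $r\asymp\lambda$ with probability at least $c$, which gives the claimed bound. ∎

**Lemma 3.** *Let $\delta=h^{4/3}$ if $N=2$, and $\delta=h^2\log^{2/3}(1/h)$ if $N\ge4$. For small $h$,*

$$D_{\rm KL}(\bar\pi\|\pi)\le C(1+\lambda)\delta^2,$$

$$|H(\bar K)-H(K)|+|\bar F-F|\le C\delta\log(2+\lambda)+C(1+\lambda)\delta^2 .$$

*Proof.* We use the classical lattice-point estimates surveyed in Ref. [14, Secs. 1.1 and 2]. For $x\ge2$, the number of $z\in\mathbb Z^N$ with $|z|^2\le x$ differs from the volume of that ball by

- $O(x^{1/3})$ for $N=2$ (Sierpiński);
- $O(x\log^{2/3}x)$ for $N=4$ (Walfisz);
- $O(x^{N/2-1})$ for $N\ge5$.

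Number the cells in order of increasing $|y_j|$. Associate with cell $j$ the spherical shell between the centred balls of volumes $(j-1)h^N$ and $jh^N$. The index $j$ lies between the lattice counts at $|y_j/h|^2-1$ and at $|y_j/h|^2$. The estimates above thus give

$$\big||y|^2-|y_j|^2\big|\le C\delta(1+|y_j|^2)\qquad\text{for }y\text{ in shell }j.$$

Averaging the Gaussian over a cell gives $e^{-Nh^2/8}\le p_j/p(y_j)\le e^{h^2|y_j|^2/24}$.

Let $\tilde p$ equal $p_j$ on shell $j$. It is a probability density, and

$$|\log(\tilde p/p)|\le C\delta(1+|y|^2).\tag{10}$$

If $\tilde X\sim\tilde p$, then $\tilde p(\tilde X)$ has the law of $p_h(X)$. The chain rule, data processing and (10) give

$$D_{\rm KL}(\bar\pi\|\pi)\le\int(1+\lambda\tilde p)\,\varphi(\tilde p,p)\le C(1+\lambda)\delta^2 .$$

Equation (10) also gives $\|\tilde p-p\|_1\le C\delta$. The density of $\Gamma$ at $t$ is at most $C/(1+t)$, so (10) further shows that the distribution functions of $p_h(X)$ and $U$ differ by at most $C\delta$.

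Now use

$$H(\bar K)-H(K)=\sum_k(\bar\pi_k-\pi_k)(-\log\pi_k)-D_{\rm KL}(\bar\pi\|\pi).$$

The density of $U$ is non-increasing, so $\pi_k$ decreases with $k$. For both $\ell_k=-\log\pi_k$ and $\ell_k=\log k$, the function $\mu\mapsto\mathbb E\ell_{1+M_\mu}$ is therefore non-negative and increasing.

Its value at $\mu=\Lambda$ is at most $C\log(2+\lambda)$. For $\log k$ this is Jensen's inequality. For $-\log\pi_k$, restrict the average defining $\pi_k$ to $\Gamma\le\rho:=1/(1+\Lambda)$, which gives

$$\pi_k\ge c\rho^{N/2}e^{-(k-1)\rho}\,\mathrm{Po}(k-1;\Lambda),$$

and use $H(M_\Lambda)\le1+\log(1+\Lambda)$. Integration by parts on $[0,\Lambda]$ now bounds $|\sum_k(\bar\pi_k-\pi_k)\ell_k|$ by $C\delta\log(2+\lambda)$ for both choices of $\ell$. ∎

### S6. Proof of Theorem 4

*Dimensions $N\le3$.* Theorems 1, 2 and 3(i) give all the orderings except the strict inequality for $N=2$. The gap does not vanish, because $\max S\ge\sup F-o(1)$ with $\sup F>s$, while $S(n_{\rm KL})\le s+o(1)$ by (7).

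*Dimensions $N\ge4$.* Put $\lambda_*=P/n_*$. Then $n_*^{-2/N}\asymp1/\lambda_*$ and $\lambda_*\le CP^{1/3}$. Fix $L\ge1$. On all grids with $\lambda\le3L\lambda_*$, the errors in Lemmas 1 and 3 obey

$$\xi\le\frac{C\log^{3/2}P}{\lambda_*},\qquad\Delta\le\frac C{\lambda_*},\qquad|\bar F-F|\le\frac{C\log^{5/3}P}{\lambda_*}.$$

On these grids, therefore, $S=F(\lambda)+o(\lambda_*^{-1}\log^2P)$. By Lemma 2, $F$ is increasing and

$$F(2L\lambda_*)-F(L\lambda_*)\ge c\lambda_*^{-1}\log^2P .$$

A grid with $\lambda\in[2L\lambda_*,3L\lambda_*]$ thus has larger $S$ than every grid with $\lambda\le L\lambda_*$. Since $L$ is arbitrary, $n_{\rm IT}\ll n_*$. Theorem 2 gives $n_{\rm MR}\ll n_*$.

For $n\ge P^{N/(N+4)+\eta}$ all the errors tend to zero, and $F(\lambda)\to s$ when $n\ll P$. This proves (1). Lemma 2 gives $F<s$, so the two cases of S4 give $\max S\le s+o(1)$. Hence the gap vanishes.

*Dimension $N=2$.* Put $\tau=P/\Lambda^2=4\pi^2n^2/P$. Here $I=1/(4\pi)$, so $n_*$ corresponds to $\tau_*=\pi/12$. By Theorem 2, it suffices to consider sequences of grids along which $\tau$ converges in $(0,\infty)$.

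The variable $U$ is uniform, so $\pi_k=\Pr(M_\Lambda\ge k)/\Lambda$ and $H(K)=\log\Lambda+o(1)$. Since $\lambda\delta^2\asymp h^{2/3}$, Lemma 3 gives $H(\bar K)=\log\Lambda+o(1)$ and $\|\bar\pi-\pi\|_1\to0$. As a function of $u=k/\Lambda$, $\theta_k$ therefore converges in measure to $\tau/u$ for $u<1$ and to $0$ for $u>1$.

The Bernoulli summands of $m_k$ have success probabilities at most $k^{-1/2}$, so $m_k$ is asymptotically Poisson. The second-moment bound in Lemma 1 then gives $\mathbb E\varphi(m_k,\theta_k)=\theta_k\psi(\theta_k)+o(1)$ for bounded $\theta_k$. These expectations are at most 1, and the terms with $k>3\Lambda$ are negligible. Bounded convergence gives $\Delta\to\int_0^1\psi(\tau/u)\,du$, and so

$$H_{\rm rel}-\tfrac12\log P\to\Psi(\tau):=-\tfrac12\log\tau-\int_0^1\psi(\tau/u)\,du .$$

Next,

$$-\theta\psi'(\theta)=1-\mathbb E\big[M_\theta\log(1+1/M_\theta)\big]\ge e^{-\theta},$$

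because the quantity in brackets is at most 1 and vanishes when $M_\theta=0$. It follows that

$$\tau\Psi'(\tau)\ge E_2(\tau)-\tfrac12,\qquad E_2(\tau)=\int_0^1e^{-\tau/u}\,du.$$

The exponential integral $E_2$ is decreasing. With $\gamma$ Euler's constant, its alternating series gives

$$E_2(\tau_*)\ge1+\tau_*(\log\tau_*+\gamma-1)-\tau_*^2/2>0.504 .$$

Thus $\Psi$ is strictly increasing on $(0,\tau_*+c]$ for some $c>0$. Along $n_{\rm MR}$, every limit point of $\tau$ maximises $\Psi$, and so is at least $\tau_*+c$. Since $\tau\propto n^2$ and $n_{\rm KL}/n_*\to1$, we conclude that $n_{\rm KL}\le(1-c)\,n_{\rm MR}$. ∎

## VI. Data availability

This work is analytical and produced no data or simulations.
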